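\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\DD{{\mathcal D}}
\def\TT{{\mathcal T}}
\def\FF{{\mathcal F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title[Triangular factorization of Wiener--Hopf operators]{Triangular factorization of Wiener--Hopf operators\\ with operator symbols and in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every positive invertible Wiener--Hopf operator on an interval or a half-line has a triangular factorization, for functions with values in any separable Hilbert space. The same holds on a bounded convex domain in $\R^n$, with respect to the chain of its dilates. This settles Sakhnovich's factorization problem for systems and in several variables; the scalar case in one variable is due to Bessonov. In the proof we sample the chain with a small step and pass to the limit in the resulting three-term structure.
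\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the continuous analogue of the Cholesky decomposition. Let $W$ be a bounded positive invertible operator on a Hilbert space and let $\HH_t$ be an increasing chain of closed subspaces. A \emph{triangular factorization} of $W$ along the chain is a representation
\begin{equation}\label{fact}
W=A^*A,\qquad A \text{ bounded and invertible},\qquad A\HH_t=\HH_t\ \text{ for all } t.
\end{equation}
Such factorizations underlie the Gelfand--Levitan method, Krein's continuous analogues of orthogonal polynomials, and prediction from a finite time interval. Gohberg and Krein \cite{GK} proved that \eqref{fact} exists when $I-W$ belongs to the Macaev ideal. Larson \cite{Larson} showed that along a continuous chain it may fail, even when $I-W$ is compact and has small norm.

Sakhnovich \cite{Sakh} asked whether it can fail for a Wiener--Hopf operator, that is, an operator whose kernel depends on the difference of the arguments. Bessonov proved that it cannot, for scalar functions of one variable, first for real symbols \cite{B1} and then in general \cite{B2}. Both proofs rest on the inverse spectral theory of $2\times2$ canonical systems, which is tied to that setting. To our knowledge the problem has remained open for systems, already with $2\times 2$ matrix symbols, and for convolution operators in several variables.

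We solve it in both cases. Let $\KK$ be a separable Hilbert space, let $\Omega\subset\R^n$ be a bounded convex open set with $0\in\overline\Omega$, and let $0<a\le\infty$. Theorems \ref{interior} and \ref{boundary} show that
\begin{quote}
\emph{every bounded positive invertible Wiener--Hopf operator on $L^2(a\Omega,\KK)$ has a triangular factorization along the chain $L^2(t\Omega,\KK)$, $0<t<a$.}
\end{quote}
No regularity of the symbol is assumed. Sakhnovich's chain corresponds to $\Omega=(0,1)$. Other choices give expanding balls in $\R^n$, or expanding squares in a quadrant. The proof does not use \cite{B1,B2} and gives a short new proof of their factorization theorems.

An approximation resembling ours appears in the work of Poltoratski and Zhang \cite{PZ}, which builds on the Toeplitz approach to inverse problems in \cite{BR,MP}. A periodic spectral measure has a step Hamiltonian, governed by orthogonal polynomials on the circle. In \cite{PZ} a non-periodic measure is replaced by its periodizations, and the step Hamiltonians are shown to converge on test functions. Our approximation differs in two ways. We periodize the spectral variable instead of the measure, so that $W$ is not altered. We also take the limit in the three-term structure of the step problem instead of in the Hamiltonian. The limit is a bounded ``velocity'' operator, which vanishes on the singular part of the chain. A weighted inequality shows that the velocity is bounded below, so there is no singular part. Its signature then determines the multiplicity of the chain.

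Several ingredients are classical. The reduction of factorization to spectral multiplicity is standard in the theory of nests \cite{Davidson}. The derivation of absolute continuity from a commutator goes back to Putnam and Kato \cite{Putnam,Kato}. The exponential weights are those of Carleman estimates, and the signature count is a form of von Neumann's theory of deficiency indices. The operator $\TT$ below is known in the boundary control method as an eikonal \cite{BD}.

We do not treat general chains of domains. For example, our argument does not apply to a disc swept by parallel chords.

Section \ref{s2} collects the definitions and the facts from spectral theory that we need. Section \ref{s3} describes the periodic approximation and constructs the velocity operators. Section \ref{s4} contains the main theorems, followed by corollaries and examples.

\section{Wiener--Hopf operators and chains of subspaces}\label{s2}

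Let $\KK$ be a separable complex Hilbert space of dimension $d$, $1\le d\le\infty$. For an open set $G\subset\R^n$, functions in $L^2(G,\KK)$ are extended by zero to $\R^n$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual scalar products and norms, $\FF$ for the unitary Fourier transform, and
$$S_hf(x)=f(x+h),\qquad h\in\R^n.$$

\begin{definition}
A bounded operator $W$ on $L^2(G,\KK)$ is a \emph{Wiener--Hopf operator} if
$$\langle WS_hf,S_hg\rangle=\langle Wf,g\rangle$$
whenever $f$, $g$, $S_hf$ and $S_hg$ all belong to $L^2(G,\KK)$.
\end{definition}

\begin{example}
A bounded measurable function $w$ on $\R^n$ whose values are operators on $\KK$ defines a Wiener--Hopf operator with symbol $w$ by
$$\langle Wf,g\rangle=\int\langle w(\xi)\FF f(\xi),\FF g(\xi)\rangle\,d\xi .$$
It is positive and invertible if $w\ge cI$ for some $c>0$. One may also replace $w\,d\xi$ by a measure $\mu$ that is sampling for $\FF L^2(G,\KK)$. For $G=(-t,t)$ and $\KK=\C$ this gives the truncated Toeplitz operators of \cite{B1,MP,PZ}. Our proofs do not use a symbol.
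\end{example}

Fix a bounded convex open set $\Omega\subset\R^n$ with $0\in\overline\Omega$, and fix $0<a\le\infty$. The sets $t\Omega$ increase with $t$, and for $a=\infty$ the symbol $a\Omega$ denotes their union. Put
$$\HH=L^2(a\Omega,\KK),\qquad \HH_t=L^2(t\Omega,\KK),\quad 0<t<a,$$
with $\HH_t=\{0\}$ for $t\le0$ and $\HH_t=\HH$ for $t\ge a$.

Let $W$ be a positive invertible Wiener--Hopf operator on $\HH$. After multiplying it by a constant we may assume that
$$I\le W\le\Lambda I .$$
Denote by $\HH^W$ the space $\HH$ with the scalar product $[f,g]=\langle Wf,g\rangle$ and the norm $\|f\|_W$. Let $P_t$ and $E_t$ be the orthogonal projections onto $\HH_t$ in $\HH$ and in $\HH^W$ respectively. Both families are strongly continuous in $t$ and define projection-valued measures $P$ and $E$ on $(0,a)$. We set
$$\TT=\int t\,dE_t,\qquad m_f(t)=\|E_tf\|_W^2 .$$
Since $\|(I-E_t)f\|_W$ is the distance in $\HH^W$ from $f$ to $\HH_t$,
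\begin{equation}\label{dist}
\|(I-P_t)f\|\le\|(I-E_t)f\|_W\le\sqrt\Lambda\,\|(I-P_t)f\| .
\end{equation}

We call $E$ \emph{absolutely continuous} if $E(B)=0$ for every Borel set $B$ of Lebesgue measure zero. We use the following form of the spectral theorem.

\begin{theorem}[see {\cite[Ch.~7]{BS}}]\label{spectral}
If $E$ is absolutely continuous, there is a unitary map $f\mapsto\tilde f$ from $\HH^W$ onto a direct integral $\int_{(0,a)}^\oplus\KK_t\,dt$ that turns $E(B)$ into multiplication by $1_B$. Moreover:
\begin{enumerate}
\item a bounded operator $\sigma$ commuting with $E$ acts as multiplication by a bounded measurable family of operators $\sigma(t)$ on $\KK_t$;
\item if a countable family $f_i$ has dense span, then the vectors $\tilde f_i(t)$ have dense span in $\KK_t$ for a.e.\ $t$;
\item the multiplicity function $t\mapsto\dim\KK_t$, defined a.e., is a complete unitary invariant of $E$.
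\end{enumerate}
\end{theorem}

\begin{lemma}\label{criterion}
If $E$ and $P$ are absolutely continuous and have the same multiplicity function, then $W$ has a factorization \eqref{fact}.
\end{lemma}

\begin{proof}
By Theorem \ref{spectral} there is a unitary operator $A:\HH^W\to\HH$ with $AE_t=P_tA$. As an operator on $\HH$ it is bounded and invertible, maps $\HH_t$ onto $\HH_t$, and satisfies $\langle Af,Ag\rangle=\langle Wf,g\rangle$.
\end{proof}

The measure $P$ is the measure $E$ for $W=I$. It is therefore enough to show that $E$ is always absolutely continuous, with a multiplicity that does not depend on $W$. The restriction of $E$ to $(0,b)$ is the measure associated with the compression of $W$ to $\HH_b$, which is a Wiener--Hopf operator with the same bounds. Hence \emph{in the proofs we may, and do, assume that $a<\infty$.}

\section{Periodic approximations}\label{s3}

\subsection{Periodic symbols}

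For a periodic symbol the problem is discrete.

\begin{example}
Let $W$ act on $L^2((0,\infty),\KK)$ and have a $2\pi$-periodic symbol with $I\le w\le\Lambda I$. On each sequence $(f(k+s))_{k\ge0}$, $0<s<1$, it acts as the block Toeplitz matrix $J$ formed by the Fourier coefficients of $w$. Orthogonalization gives $J=C^*C$, where $C$ and $C^{-1}$ are bounded and block upper triangular. The columns of $C^{-1}$ contain the coefficients of the orthonormal polynomials of $w$. Then
$$(Af)(k+s)=\sum_{j\ge k}C_{kj}f(j+s)$$
defines a factor in \eqref{fact}. This is the structure behind the step Hamiltonians of \cite{MP,PZ}.
\end{example}

The factors of the periodizations of a general symbol have weak limit points, but the identity $A^*A=W$ need not survive a weak limit. We therefore work with another feature of the periodic case: multiplication by the periodic variable $e^{i\xi}$ connects only neighboring steps of the symmetric chain of Laurent polynomials.

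\subsection{Periodization of a chain}

\emph{From here to the end of Section \ref{s41} we assume that $0\in\Omega$.} Replacing $\Omega$ by a dilate, we may assume that it contains the open unit ball. Then its gauge
$$\rho(x)=\inf\{t>0:x\in t\Omega\}$$
is $1$-Lipschitz, and $t\Omega=\{\rho<t\}$. Consequently $S_h$ maps $\HH_t$ into $\HH_{t+|h|}$ when $t+|h|\le a$. By the Wiener--Hopf property,
\begin{equation}\label{shift}
[S_hf,S_hg]=[f,g],\qquad[S_hf,g]=[f,S_{-h}g]\qquad\text{for } f,g\in\HH_b,\ |h|\le a-b .
\end{equation}

Fix a unit vector $v$ and a small step $\tau$. On the Fourier side $S_{\tau v}$ is multiplication by $e^{i\tau v\cdot\xi}$, which folds the spectral variable $v\cdot\xi$ with period $2\pi/\tau$. Away from the end of the chain, this operator is block tridiagonal in $\HH^W$ with respect to the steps $\HH_{k\tau}\ominus\HH_{(k-1)\tau}$. We use this fact in the following form.

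\begin{lemma}\label{threeterm}
Let $f\in\HH_b$ and $|h|\le\tau\le(a-b)/2$. Then for all real $t$,
$$m_f(t-\tau)\le m_{S_hf}(t)\le m_f(t+\tau).$$
\end{lemma}

\begin{proof}
The function $g=E_{t-\tau}f$ belongs to $\HH_b\cap\HH_{t-\tau}$, so $S_hg\in\HH_t$. By \eqref{shift} and the extremal property of $E_t$,
$$\|f\|_W^2-m_{S_hf}(t)=\|(I-E_t)S_hf\|_W^2\le\|S_h(f-g)\|_W^2=\|f\|_W^2-m_f(t-\tau).$$
This is the first inequality, and its proof used only $|h|\le\tau\le a-b$. To get the second, apply the first with $f,h,t,b$ replaced by $S_hf,-h,t+\tau,b+\tau$.
\end{proof}

Let $\DD$ be the set of functions in the Sobolev space $H^1(\R^n,\KK)$ that belong to $\HH_b$ for some $b<a$. It is dense in $\HH$. For $v\in\R^n$ let $\partial_v$ be the derivative along $v$. Differentiating \eqref{shift} gives
\begin{equation}\label{skew}
[\partial_vf,g]=-[f,\partial_vg],\qquad f,g\in\DD .
\end{equation}
Define the \emph{flux} through the level $t$ by
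$$\beta_t^v(f,g)=[E_t\partial_vf,g]+[E_tf,\partial_vg],\qquad f,g\in\DD .$$
This is a Hermitian form, continuous in the $H^1$ norm. It depends continuously on $t$ and linearly on $v$, and it vanishes for $t\notin(0,a)$.

We now let the period tend to infinity, using continuous test functions; a similar limit appears in \cite{PZ}.

\begin{lemma}\label{limit}
For $f\in\DD$, $|v|=1$ and every Borel set $B\subset(0,a)$,
$$\Big|\int_B\beta^v_t(f,f)\,dt\Big|\le\|E(B)f\|_W^2 .$$
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be continuous and compactly supported on $\R$, and put
$$\Sigma_\tau=\sum_{k\in\mathbb Z}\psi(k\tau)\big(m_{S_{\tau v}f}(k\tau)-m_f(k\tau)\big).$$
Since $S_{\tau v}f=f+\tau\partial_vf+o(\tau)$ in norm,
$$m_{S_{\tau v}f}(t)-m_f(t)=\tau\beta^v_t(f,f)+o(\tau)$$
uniformly in $t$. The sum has $O(1/\tau)$ nonzero terms, so $\Sigma_\tau\to\int\psi(t)\beta_t^v(f,f)\,dt$ as $\tau\to0$. By Lemma \ref{threeterm},
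$$-\sum_k\psi(k\tau)\big(m_f(k\tau)-m_f(k\tau-\tau)\big)\le\Sigma_\tau\le\sum_k\psi(k\tau)\big(m_f(k\tau+\tau)-m_f(k\tau)\big).$$
Both outer sums tend to $\int\psi\,dm_f$. Hence the two measures $dm_f\pm\beta^v_t(f,f)\,dt$ are nonnegative.
\end{proof}

\subsection{Velocity operators}

\begin{theorem}\label{velocity}
There are self-adjoint operators $\sigma_v$ on $\HH^W$, linear in $v\in\R^n$, such that $\|\sigma_v\|\le|v|$, each $\sigma_v$ commutes with $E$, and
\begin{equation}\label{sigma}
[\sigma_vE(B)f,g]=\int_B\beta^v_t(f,g)\,dt
\end{equation}
for all $f,g\in\DD$ and all Borel sets $B\subset(0,a)$. In particular, $\sigma_vE(B)=0$ if $B$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
Let $|v|=1$. By Lemma \ref{limit}, the right side of \eqref{sigma} is the form of a bounded self-adjoint operator $\sigma^B$ with $-E(B)\le\sigma^B\le E(B)$. The form of the nonnegative operator $E(B)+\sigma^B$ vanishes on $\ker E(B)$. Hence $\sigma^B$ vanishes on $\ker E(B)$, and
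$$\sigma^B=E(B)\sigma^BE(B).$$
Put $\sigma_v=\sigma^{(0,a)}$. Since $\sigma_v=\sigma^B+\sigma^{(0,a)\setminus B}$, we obtain $\sigma_vE(B)=E(B)\sigma_v=\sigma^B$. The extension to all $v$ follows from the linearity of $\beta^v_t$ in $v$.
\end{proof}

We write $\partial_j$ and $\sigma_j$ when $v$ is the $j$-th coordinate vector. For $W=I$, the operator $\TT$ is multiplication by $\rho$ and $\sigma_j$ is multiplication by $\partial_j\rho$. We shall see that the chain rule for functions of $\rho$ remains valid for every $W$.

\begin{lemma}\label{regular}
Let $u\in\HH_b$ with $b<a$. Suppose that there are $q_1,\dots,q_n\in\HH$ such that $-[u,\partial_jg]=[q_j,g]$ for all $g\in\DD$ and all $j$. Then $u\in\DD$ and $\partial_ju=q_j$.
\end{lemma}

\begin{proof}
Let $\eta_\delta$ be a smooth even probability density supported in $\{|h|\le\delta\}$, where $3\delta<a-b$, and write $g_\delta=\int\eta_\delta(h)S_hg\,dh$. For $g\in\HH_{b+\delta}$ we have $g_\delta\in\DD$. By \eqref{shift}, $\|g_\delta\|_W\le\|g\|_W$ and
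$$[\partial_ju_\delta,g]=-[u,\partial_jg_\delta]=[q_j,g_\delta].$$
Taking $g=\partial_ju_\delta$ gives $\|\partial_ju_\delta\|_W\le\|q_j\|_W$. Letting $\delta\to0$ shows that $u\in H^1$. Then $\partial_ju=q_j$ by \eqref{skew} and the density of $\DD$.
\end{proof}

\begin{lemma}\label{chain}
If $\phi\in C^1[0,a]$ is real and $f\in\DD$, then $\phi(\TT)f\in\DD$ and
$$\partial_v\,\phi(\TT)f=\phi(\TT)\partial_vf+\phi'(\TT)\sigma_vf .$$
\end{lemma}

\begin{proof}
We have $\phi(\TT)=\phi(a)I-\int_0^a\phi'(t)E_t\,dt$. By \eqref{skew} and \eqref{sigma}, for $g\in\DD$,
$$[\phi(\TT)\partial_vf,g]+[\phi(\TT)f,\partial_vg]=-\int_0^a\phi'(t)\beta^v_t(f,g)\,dt=-[\phi'(\TT)\sigma_vf,g].$$
The operator $\phi(\TT)$ preserves each $\HH_b$, so Lemma \ref{regular} applies to $u=\phi(\TT)f$.
\end{proof}

\section{Triangular factorization}\label{s4}

Throughout this section we put
$$N=d\ \text{ if } n=1,\qquad N=\infty\ \text{ if } n\ge2 .$$

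\subsection{Dilations about an interior point}\label{s41}

We first show that the velocity is bounded below. The tool is an elementary inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $r$ be the gauge of a convex open set that contains $0$ and lies in $\{|x|\le R\}$. For every compactly supported $u\in H^1(\R^n,\KK)$ and every $y>0$,
$$y\,\|e^{yr}u\|\le R\,\|e^{yr}\nabla u\| .$$
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. Write $x=s\omega$ with $r(\omega)=1$, so that $|\omega|\le R$ and $dx=s^{n-1}ds\,d\nu(\omega)$ for some measure $\nu$. The function $\kappa(s)=s^{n-1}e^{2ys}$ satisfies $\kappa'\ge2y\kappa$. Integration by parts gives
$$2y\int_0^\infty\|u(s\omega)\|^2\kappa\,ds\le\int_0^\infty\|u(s\omega)\|^2\kappa'\,ds\le2R\int_0^\infty\|u(s\omega)\|\,\|\nabla u(s\omega)\|\,\kappa\,ds .$$
Integrate in $\omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

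\begin{lemma}\label{lower}
Let $\Omega\subset\{|x|\le R\}$. Then
\begin{equation}\label{lowerbound}
\|f\|_W^2\le\Lambda R^2\sum_{j=1}^n\|\sigma_jf\|_W^2,\qquad f\in\HH .
\end{equation}
If $n=1$ and $\Omega=(-1,1)$, then $\sigma_1^2=I$.
\end{lemma}

\begin{proof}
For $u\in\HH$ and $y>0$,
$$\|e^{y\TT}u\|_W^2=\|u\|_W^2+\int_0^a2ye^{2yt}\,\|(I-E_t)u\|_W^2\,dt .$$
The same identity holds for $W=I$, with $\TT=\rho$ and $E_t=P_t$. By \eqref{dist},
\begin{equation}\label{weights}
\|e^{y\rho}u\|\le\|e^{y\TT}u\|_W\le\sqrt\Lambda\,\|e^{y\rho}u\| ,
\end{equation}
with constants that do not depend on $y$.

Let $f\in\DD$ and $u=e^{-y\TT}f$. By Lemma \ref{chain}, $u\in\DD$ and $e^{y\TT}\partial_ju=\partial_jf-y\sigma_jf$. Combining \eqref{weights} with Lemma \ref{hardy}, we get
$$y^2\|f\|_W^2\le\Lambda y^2\|e^{y\rho}u\|^2\le\Lambda R^2\s\sum_j\|e^{y\rho}\partial_ju\|^2\le\Lambda R^2\sum_j\|\partial_jf-y\sigma_jf\|_W^2 .$$
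Divide by $y^2$ and let $y\to\infty$. This proves \eqref{lowerbound} on $\DD$, and hence on $\HH$.

Now let $\Omega=(-1,1)$ and $-1<\lambda<1$. Apply Lemma \ref{hardy} to $e^{\lambda yx}u$ and the gauge $r(x)=|x|-\lambda x$:
$$(1-|\lambda|)\,y\,\|e^{y|x|}u\|\le\|e^{y|x|}(u'+\lambda yu)\| .$$
Since $e^{y\TT}(u'+\lambda yu)=f'-y(\sigma_1-\lambda)f$, the same argument gives
$$(1-|\lambda|)\|f\|_W\le\sqrt\Lambda\,\|(\sigma_1-\lambda)f\|_W .$$
Thus the self-adjoint contraction $\sigma_1$ has no spectrum in $(-1,1)$.
\end{proof}

Next we count the positive and negative squares of the flux.

\begin{lemma}\label{signature}
Let $0<t<a$ and $v\ne0$.
\begin{enumerate}
\item The form $\beta^v_t$ is positive definite on a subspace of $\DD$ of dimension $N$.
\item If $n=1$ and $d<\infty$, then $\beta_t^v$ has rank at most $2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $v$ is the first coordinate vector, and write $x=(x_1,x')$. Fix $b\in(t,a)$. Since $\rho(sv)=s\rho(v)$ for $s>0$, we can choose $0<s_1<\dots<s_5$ and a small ball $Q\subset\R^{n-1}$ about the origin such that
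$$[s_1,s_2]\times Q\subset t\Omega,\qquad([s_3,s_5]\times Q)\cap t\Omega=\emptyset,\qquad[s_1,s_5]\times Q\subset b\Omega .$$
Let $\chi$ be a smooth function supported in $[s_1,s_5]$ and equal to $1$ on $[s_2,s_4]$. For $y>0$ consider
$$f(x)=\chi(x_1)e^{-yx_1}c(x'),\qquad c\in H_0^1(Q,\KK).$$
If $n=1$, we omit $Q$ and take $c\in\KK$. For fixed $y$ these functions form a subspace of $\DD$ of dimension $N$.

Put $q=\partial_1f+yf=\chi'(x_1)e^{-yx_1}c(x')$. There are positive constants $C_1,C_2$, independent of $y$ and $c$, such that
$$\|(I-P_t)q\|\le C_1e^{-ys_4}\|c\|,\qquad\|(I-P_t)f\|\ge C_2e^{-y(s_3+s_4)/2}\|c\| .$$
By \eqref{skew} and \eqref{dist},
\begin{align*}
\beta^v_t(f,f)&=-2\re\,[(I-E_t)\partial_1f,f]=2y\|(I-E_t)f\|_W^2-2\re\,[(I-E_t)q,(I-E_t)f]\\
&\ge2\|(I-E_t)f\|_W\Big(y\|(I-P_t)f\|-\sqrt\Lambda\,\|(I-P_t)q\|\Big).
\end{align*}
If $y$ is large, this is positive for all $c\ne0$.

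(2) We may take $v=1$. Let $\DD_t=H_0^1(t\Omega,\KK)$. The derivatives of functions in $\DD_t$ are exactly the elements of $\HH_t$ with zero integral. Let $\mathcal N$ be the orthogonal complement of this subspace in $\HH_t$ with respect to $[\cdot,\cdot]$. Then $\dim\mathcal N=d$.

Let $f\in\DD$, and impose the $d$ linear conditions $[E_tf',\mathcal N]=0$. Then $E_tf'=f_1'$ for a unique $f_1\in\DD_t$, and $f_2=f-f_1$ satisfies $E_tf_2'=0$. For $g\in\DD_t$ we have
$$[E_tf_2,g']=[f_2,g']=-[f_2',g]=0,$$
so $E_tf_2\in\mathcal N$. After $d$ further linear conditions, $E_tf_2=0$, and therefore $\beta^v_t(f_2,\cdot)=0$. Also $\beta^v_t(f_1,\cdot)=0$ by \eqref{skew}, because $f_1,f_1'\in\HH_t$. Thus $\beta^v_t(f,\cdot)=0$ for all $f$ in a subspace of codimension at most $2d$.
\end{proof}

\begin{theorem}\label{interior}
Let $\Omega\subset\R^n$ be a bounded convex open set with $0\in\Omega$, and let $0<a\le\infty$. Every positive invertible Wiener--Hopf operator on $L^2(a\Omega,\KK)$ has a triangular factorization along the chain $L^2(t\Omega,\KK)$. The measure $E$ is absolutely continuous and has constant multiplicity $2N$.
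\end{theorem}

\begin{proof}
Let $B$ have Lebesgue measure zero. By Theorem \ref{velocity}, $\sigma_jE(B)=0$ for all $j$, so $E(B)=0$ by \eqref{lowerbound}. Thus $E$ is absolutely continuous, and Theorem \ref{spectral} applies. Formula \eqref{sigma} now says that for $f,g\in\DD$,
\begin{equation}\label{fibre}
\beta^v_t(f,g)=\langle\sigma_v(t)\tilde f(t),\tilde g(t)\rangle\qquad\text{for a.e. } t .
\end{equation}

Fix $v\ne0$ and a countable set $\{f_i\}\subset\DD$ that is dense in $\DD$ in the $H^1$ norm. For a.e.\ $t$, formula \eqref{fibre} holds for all pairs $f_i,f_k$, and the vectors $\tilde f_i(t)$ have dense span in $\KK_t$. Fix such a $t$.

By Lemma \ref{signature}(1) and the continuity of $\beta_t^v$, for every finite $M\le N$ there are $M$ functions $f_i$ on which the matrix of $\beta^v_t$ is positive definite. Hence the positive spectral subspace of $\sigma_v(t)$ has dimension at least $N$. Replacing $v$ by $-v$ gives the same bound for the negative subspace. This determines the multiplicity when $N=\infty$.

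Let $N<\infty$, so that $n=1$ and $N=d$. By Lemma \ref{signature}(2), all finite matrices with entries $\langle\sigma_v(t)\tilde f_i(t),\tilde f_k(t)\rangle$ have rank at most $2d$. Hence so does $\sigma_v(t)$. By \eqref{lowerbound}, $\sigma_v(t)$ is invertible for a.e.\ $t$, so $\dim\KK_t\le2d$.

In all cases we conclude that for a.e.\ $t$,
\begin{equation}\label{inertia}
\dim\KK_t=2N,\quad\text{and the positive spectral subspace of $\sigma_v(t)$ has dimension $N$.}
\end{equation}
The multiplicity does not depend on $W$, so Lemma \ref{criterion} gives the factorization.
\end{proof}

The velocity operators also give a Christoffel--Darboux formula. For $\lambda\in\R^n$ and $c\in\KK$, let $k_{\lambda,c}\in\HH$ be determined by
$$[k_{\lambda,c},g]=\int\langle e^{i\lambda\cdot x}c,g(x)\rangle\,dx,\qquad g\in\HH .$$
Up to a constant factor, these are the reproducing kernels of $\FF\HH^W$.

\begin{lemma}\label{CD}
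Let $k_1=k_{\lambda_1,c_1}$, $k_2=k_{\lambda_2,c_2}$ and $v\in\R^n$. Then for a.e.\ $t$,
$$i\,v\cdot(\lambda_1-\lambda_2)\,[E_tk_1,k_2]=\langle\sigma_v(t)\tilde k_1(t),\tilde k_2(t)\rangle .$$
\end{lemma}

\begin{proof}
Fix $b<a$. Let $\phi\in C^1[0,a]$ be real, equal to $1$ on $[0,b]$ and equal to $0$ near $a$. Put $f_l=\phi(\TT)k_l$ for $l=1,2$. Integration by parts gives $[k_l,\partial_vg]=-i(v\cdot\lambda_l)[k_l,g]$ for $g\in\DD$. By Lemma \ref{chain},
$$-[f_l,\partial_vg]=-[k_l,\partial_v\phi(\TT)g-\phi'(\TT)\sigma_vg]=[\,i(v\cdot\lambda_l)f_l+\phi'(\TT)\sigma_vk_l,\,g].$$
This holds for every $v$. By Lemma \ref{regular}, $f_l\in\DD$ and $\partial_vf_l=i(v\cdot\lambda_l)f_l+\phi'(\TT)\sigma_vk_l$. For $t<b$ we have $E_t\phi'(\TT)=0$ and $E_tf_l=E_tk_l$. Therefore
$$\beta^v_t(f_1,f_2)=i\,v\cdot(\lambda_1-\lambda_2)[E_tk_1,k_2].$$
Apply \eqref{fibre} and let $b\to a$.
\end{proof}

\subsection{Dilations about a boundary point}

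We now allow part of the boundary to stay fixed, as it does for the intervals $(0,t)$. Such a chain is obtained from one of the previous kind by moving the center.

\begin{theorem}\label{boundary}
Let $\Omega\subset\R^n$ be a bounded convex open set with $0\in\partial\Omega$, and let $0<a\le\infty$. Every positive invertible Wiener--Hopf operator on $L^2(a\Omega,\KK)$ has a triangular factorization along the chain $L^2(t\Omega,\KK)$. The associated projection-valued measure is absolutely continuous and has constant multiplicity $N$.
\end{theorem}

\begin{proof}
Recall that we may assume $a<\infty$. After a dilation, $\Omega$ contains an open unit ball with some center $p\ne0$. If $n=1$, we can arrange that $\Omega-p=(-1,1)$, so that $p=\pm1$. Put $\Omega'=\Omega-p$, and translate $W$ from $a\Omega$ to $a\Omega'$.

We use the notation $\HH_t,E_t,\sigma_v,k_{\lambda,c}$ of Section \ref{s41} for the set $\Omega'$. After the translation, the chain in the theorem becomes
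$$\mathcal G_t=L^2\big(t\Omega'-(a-t)p,\KK\big)=S_{(a-t)p}\HH_t .$$
Let $F_t$ be the orthogonal projection of $\HH^W$ onto $\mathcal G_t$, and let $F$ be the corresponding measure.

Put $h=(a-t)p$. By the Wiener--Hopf property, $S_h$ maps $\HH_t$ onto $\mathcal G_t$ and preserves $[\cdot,\cdot]$. For $g\in\HH_t$,
$$[k_{\lambda,c},S_hg]=e^{-i\lambda\cdot h}[k_{\lambda,c},g]=e^{-i\lambda\cdot h}[S_hE_tk_{\lambda,c},S_hg].$$
Hence $F_tk_{\lambda,c}=e^{-i\lambda\cdot h}S_hE_tk_{\lambda,c}$.

Enumerate as $k_l=k_{\lambda_l,c_l}$ the vectors with $\lambda\in\mathbb Q^n$ and $c$ in a countable dense subset of $\KK$. They have dense span, because the Fourier transform of a function orthogonal to all of them vanishes. We have
$$[F_tk_l,k_m]=e^{-i(a-t)p\cdot(\lambda_l-\lambda_m)}\,[E_tk_l,k_m].$$
By Theorem \ref{interior} this function of $t$ is absolutely continuous. By Lemma \ref{CD}, for a.e.\ $t$,
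\begin{equation}\label{density}
\frac d{dt}[F_tk_l,k_m]=e^{-i(a-t)p\cdot(\lambda_l-\lambda_m)}\big\langle(I+\sigma_p(t))\tilde k_l(t),\tilde k_m(t)\big\rangle .
\end{equation}
Since $F_t$ increases, every finite matrix of these derivatives is positive semidefinite a.e. The vectors $\tilde k_l(t)$ have dense span in $\KK_t$, so $I+\sigma_p(t)\ge0$ a.e. Put
$$\Phi_l(t)=e^{-i(a-t)p\cdot\lambda_l}\,(I+\sigma_p(t))^{1/2}\,\tilde k_l(t).$$
For a.e.\ $t$ these vectors have dense span in the closure $\mathcal M_t$ of the range of $I+\sigma_p(t)$. By \eqref{density},
$$[F(B)k_l,k_m]=\int_B\langle\Phi_l(t),\Phi_m(t)\rangle\,dt$$
for all Borel sets $B$. Therefore $F(B)k_l\mapsto1_B\Phi_l$ extends to a unitary map from $\HH^W$ onto $\int^\oplus_{(0,a)}\mathcal M_t\,dt$, and this map turns $F(B)$ into multiplication by $1_B$.

Thus $F$ is absolutely continuous with multiplicity $\dim\mathcal M_t$. The space $\mathcal M_t$ contains the positive spectral subspace of $\sigma_p(t)$, which has dimension $N$ by \eqref{inertia}. So $\dim\mathcal M_t=N$ if $N=\infty$. If $N<\infty$, then $n=1$ and $\sigma_p^2=I$ by Lemma \ref{lower}. In that case $\mathcal M_t$ equals the positive spectral subspace, and again $\dim\mathcal M_t=N$. Lemma \ref{criterion} completes the proof.
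\end{proof}

The case $\Omega=(0,1)$ answers Sakhnovich's question for systems.

\begin{corollary}\label{systems}
Let $\KK$ be a separable Hilbert space and $0<a\le\infty$. Every positive invertible Wiener--Hopf operator on $L^2((0,a),\KK)$ can be written as $W=A^*A$, where $A$ is bounded and invertible and maps each $L^2((0,t),\KK)$ onto itself. If $a<\infty$, it can also be written as $W=BB^*$ with $B$ of the same kind.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{boundary}. Conjugation by the reflection $x\mapsto a-x$ preserves the class of Wiener--Hopf operators. Hence $W=C^*C$, where $C$ is invertible and maps each $L^2((t,a),\KK)$ onto itself. Take $B=C^*$.
\end{proof}

In \cite{MP,PZ} the Hamiltonian is recovered by differentiating a reproducing kernel in $t$. The next statement shows that this loses no singular part for vector functions or in several variables. The functions $q_{z,c}$ play the role of Krein's orthogonal entire functions; for even scalar measures on $\R$ the corresponding result is in \cite{B1}.

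\begin{corollary}
Let $W$ be as in Theorem \ref{interior} or \ref{boundary}, with $a<\infty$. For $z\in\C^n$ and $c\in\KK$ put $q_{z,c}=(2\pi)^{-n/2}(A^*)^{-1}(e^{ix\cdot\bar z}c)$. Then
$$\sup\big\{|\langle\FF f(z),c\rangle|^2:\ f\in L^2(t\Omega,\KK),\ \langle Wf,f\rangle\le1\big\}=\int_{t\Omega}\|q_{z,c}(x)\|^2\,dx .$$
In particular, the left side is an absolutely continuous function of $t$.
\end{corollary}

\begin{proof}
We have $\langle\FF f(z),c\rangle=\langle Af,q_{z,c}\rangle$, and $Af$ runs over the unit ball of $L^2(t\Omega,\KK)$.
\end{proof}

\begin{example}
The symbol
$$w(\xi)=\begin{pmatrix}3+\sgn\xi&\sin\xi^2\\ \sin\xi^2&3-\sgn\xi\end{pmatrix}$$
has eigenvalues in $[3-\sqrt2,3+\sqrt2]$. Its values do not commute, so it is not unitarily equivalent to a diagonal symbol by a constant matrix. It is also not close to a constant at infinity. By Corollary \ref{systems}, its Wiener--Hopf operator has a triangular factorization on every interval and on the half-line.
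\end{example}

\begin{example}
Let $w$ be a measurable function on $\R^2$ that lies between two positive constants. By Theorem \ref{interior}, the convolution operator with symbol $w$ factors along the discs $\{|x|<t\}$. By Theorem \ref{boundary}, its compression to the first quadrant factors along the squares $(0,t)^2$, and also along the triangles cut off by $x_1+x_2<t$. For any open set $G\subset\R$, its compression to $(0,a)\times G$ factors along the sets $(0,t)\times G$. This last case is Corollary \ref{systems} with $\KK=L^2(G)$.
\end{example}

\end{document}
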